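\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{problem}[thm]{Problem}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\var}{\operatorname{var}}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}
\title{Expanding maps with prescribed invariant density and autocorrelations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Which pairs of an invariant density and an autocorrelation function come from a chaotic map of an interval? This is the generalised inverse Frobenius--Perron problem. An obvious requirement is that some stationary process has these statistics. We show that if this holds with any room to spare, then an expanding map realises the density and all the correlations exactly, and that it is ergodic or mixing when the process is. For smooth positive densities we characterise the autocorrelations of $C^\infty$ maps with full increasing branches: room to spare is necessary, and the only other restrictions are exponential decay and Ruelle's meromorphic continuation. For analytic densities and rational power spectra the map can be taken analytic.
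\end{abstract}

\section{Introduction}

The first two things one measures in a stationary signal are its histogram and its autocorrelation function, or equivalently its power spectrum. When the signal is an orbit of an expanding map, both can be studied through the transfer operator. In modelling data, or in designing a deterministic source of noise, one faces the opposite task, since the statistics are given and the map is unknown. {\em Which statistics can a one-dimensional map produce? How smooth can the map be?}

We first fix the notation. Let $\mu$ be a probability measure whose density is positive on an open interval, bounded or not, and zero outside it. We assume that $\mu$ has mean zero and finite variance $c_0$. Let $\varphi:(0,1)\to\R$ be the inverse of its distribution function. A map $S$ preserves $\mu$ exactly when $T=\varphi^{-1}\circ S\circ\varphi$ preserves Lebesgue measure, and the autocorrelations of $S$ are then
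$$
c_n(T)=\int x\,S^n(x)\,d\mu(x)=\int_0^1\varphi\cdot\varphi\circ T^n\,dx,\qquad n\ge1 .
$$
We shall always work with $T$, and expansion refers to this coordinate.

Let $\cE$ be the class of Lebesgue preserving expanding maps with full increasing branches. Thus the inverse branches $\psi_b$ of $T\in\cE$ are finitely or countably many increasing homeomorphisms of $[0,1]$ onto subintervals, which have disjoint interiors and cover $(0,1)$. They have a common Lipschitz constant less than $1$, and $\sum_b\psi_b'=1$ almost everywhere. We say that $T$ is $C^r$, or analytic, if it has finitely many branches and each $\psi_b$ has this regularity on $[0,1]$, with $\psi_b'>0$.

\begin{example}
If $\mu$ is uniform on $[-\frac12,\frac12]$ and $T$ has two linear branches, of slopes $1/p$ and $1/(1-p)$, then $c_n(T)=\frac1{12}(p^2+(1-p)^2)^n$.
\end{example}

\begin{problem}\label{prob}
Given $\mu$ and a real sequence $c=(c_n)_{n\ge1}$, is there a map $T\in\cE$, preferably ergodic and smooth, with $c_n(T)=c_n$ for all $n$?
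\end{problem}

Call $c$ {\em admissible} if $c_n=\E X_0X_n$ for some strictly stationary process $X$ with marginal $\mu$, and {\em strictly admissible} if $tc$ is admissible for some $t>1$. Admissibility is clearly necessary. Our answers are the following.
\begin{enumerate}
\item For every $\mu$, every strictly admissible sequence is realised in $\cE$. The map is ergodic, or mixing, if the process realising $tc$ is (Theorem \ref{general}). No decay of $c$ is required.
\item Let the density be smooth and strictly positive on a compact interval. Then $c$ is realised by a $C^{1+\alpha}$ map, for some $\alpha>0$, if and only if it is strictly admissible and decays exponentially. It is realised by a $C^\infty$ map if and only if, in addition, $\sum c_nz^n$ extends meromorphically to $\mathbb C$ (Theorem \ref{smooth}).
\item The same conditions are sufficient for any smooth observable and smooth expanding maps of the circle (Theorem \ref{circle}).
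\end{enumerate}
The admissible sequences form a convex set containing $0$. So the first result decides the existence of a map at all points but at most one on each ray from the origin, and the second has no exceptions.

We now recall what was known. Prescribing the density alone is classical, and can be done by conjugation \cite{GT} or with piecewise linear maps \cite{GB}; see the survey \cite{MWC}. The joint study of densities and correlations goes back to Grossmann and Thomae \cite{GT}, and the combined inverse problem was taken up by Baranovsky and Daems \cite{BD}. Its difficulty, as explained in \cite{DPS}, is that the conjugation which corrects the density also changes the correlations. Piecewise linear Markov maps have rational spectra \cite{IW}, and particular families have been used to obtain geometric correlations or other selected features \cite{TK,RSHN}. Diakonos, Pingel and Schmelcher \cite{DPS} fit finitely many correlations numerically. McDonald and van Wyk \cite{MW} prescribe the density together with characteristics of the peaks of the spectrum. A related line of work constructs systems with particular Ruelle resonances, that is, poles of the power spectrum \cite{KR,SBJ,JP}. We know of no earlier characterisation of the attainable correlation functions, for any density.

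\section{Transfer operators and admissible sequences}

In this section we collect the tools used in both constructions. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2[0,1]$. We write $\|\cdot\|_1$ for the $\ell^1$ norm of a sequence, or of the coefficients of a power series.

\begin{definition}
For $T\in\cE$, let $Uf=f\circ T$ and let $\cL f=\sum_b\psi_b'\cdot f\circ\psi_b$ be the transfer operator.
\end{definition}

The operator $U$ is an isometry with adjoint $\cL$, so $\cL U=I$ and $c_n(T)=\langle\cL^n\varphi,\varphi\rangle$. If $\cL k=0$, then the functions $U^nk$, $n\ge0$, are pairwise orthogonal. If $x_0$ is uniformly distributed and $x_n=T^nx_0$, then $\E[f(x_0)\mid x_n]=\cL^nf(x_n)$.

We need the following classical theorem; see \cite{St} and \cite[Section 3.A]{SS}. We denote the quantile function of a law $\nu$ by $\varphi_\nu$.

\begin{thm}\label{strassen}
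For two laws $\nu,\mu$ on $\R$ with mean zero, the following are equivalent.
\begin{enumerate}
\item $\int(x-s)_+\,d\nu\le\int(x-s)_+\,d\mu$ for all $s\in\R$.
\item $\int_0^x\varphi_\nu\ge\int_0^x\varphi_\mu$ for all $x\in[0,1]$.
\item There is a Markov kernel $q$ which carries $\nu$ to $\mu$ and satisfies $\int x\,q(y,dx)=y$ for $\nu$-almost every $y$.
\end{enumerate}
\end{thm}

In this case we write $\nu\preceq\mu$. In the next lemma $\mu$ may be any law with mean zero and finite nonzero variance $c_0$. Let $\cK$ be its set of admissible sequences, and put
$$
\kappa=-\frac12\int_0^1\varphi_\mu(x)\varphi_\mu(1-x)\,dx .
$$
Since $\varphi_\mu$ is monotone and nonconstant, $0<\kappa\le c_0/2$. If $\mu$ is symmetric, then $\kappa=c_0/2$.

\begin{lemma}\label{K}
\begin{enumerate}
\item $\cK$ is convex.
\item If $Y$ is a stationary process with marginal $\nu\preceq\mu$, then $(\E Y_0Y_n)_{n\ge1}\in\cK$.
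\item If $\|c\|_1<\kappa$, then $c\in\cK$, and the process can be chosen mixing.
\item If $c$ is strictly admissible and $\|c'-c\|_1$ is small enough, then $c'$ is strictly admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take mixtures of processes. For (2), draw the $X_n$ independently given $Y$, with laws $q(Y_n,\cdot)$. Then $X$ has marginal $\mu$ and $\E[X_0X_n\mid Y]=Y_0Y_n$ for $n\ge1$.

For (3) we use a regenerative construction (compare \cite[Section 4]{BRZ}). A block of type $0$ is a single uniform variable. A block of type $n\ge1$ is $(\xi_1,\dots,\xi_n,\xi_1',\dots,\xi_n')$, where the $\xi_i$ are independent and uniform, $\xi_i'=\xi_i$ if $c_n\ge0$, and $\xi_i'=1-\xi_i$ if $c_n<0$. Put $w_n=2c_n/c_0$ in the first case and $w_n=|c_n|/\kappa$ in the second, and let $w_0=1-\sum_{n\ge1}w_n>0$. Concatenate independent blocks, choosing type $n$ with probability proportional to $w_n$ divided by its length. The mean length is finite, so there is a stationary version, which is mixing by the renewal theorem since $w_0>0$. The origin lies in the first half of a block of type $n$ with probability $w_n/2$. Applying $\varphi_\mu$ to each coordinate therefore gives the correlations $c$.

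For (4), let $tc\in\cK$ and $1<t'<t$. Then $t'c'$ is a convex combination of $tc$ and $t'(c'-c)/(1-t'/t)$, and we apply (1) and (3).
\end{proof}

\section{The inverse problem for a general density}

Our first answer to Problem \ref{prob} is the following.

\begin{thm}\label{general}
Let $X$ be a stationary process with marginal $\mu$, let $0<r<1$, and put $c_n=r^2\E X_0X_n$. Then there is $T\in\cE$ with $c_n(T)=c_n$ for all $n\ge1$. If $X$ is ergodic, or mixing, then so is $T$. If $\mu$ has bounded support, then $T$ has finitely many branches, and their number depends only on $\mu$ and $r$.
\end{thm}

We shall round $X$ to a discrete process without bias, which keeps exact track of the correlations. To each symbol we attach two branches, balanced so that the rounding error of $\varphi$ lies in the kernel of $\cL$.

\subsection{Existence of a solution}

The proof needs two lemmas. By a {\em cell} we mean a union $A=I^-\cup I^+$ of two compact subintervals of $[0,1]$ on which $\varphi$ is bounded, such that $\varphi<m$ in the interior of $I^-$ and $\varphi>m$ in the interior of $I^+$, where $m$ is the mean of $\varphi$ over $A$. Every compact interval on which $\varphi$ is bounded is a cell. The device of describing two branches by a pairing of preimages is used in \cite{PSD}; here we choose the pairing to balance $\varphi$.

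\begin{lemma}\label{pair}
For a cell of measure $p$ there are increasing $C^1$ bijections $\alpha^\pm:[0,p]\to I^\pm$ whose derivatives $w^\pm$ are monotone and satisfy
\begin{equation}\label{balance}
w^-+w^+=1,\qquad w^-\,\varphi\circ\alpha^-+w^+\,\varphi\circ\alpha^+=m .
\end{equation}
\end{lemma}

\begin{proof}
The functions $F^\pm(x)=\int_{\min I^\pm}^x|\varphi-m|$ map $I^\pm$ homeomorphically onto the same interval, and are $C^1$ diffeomorphisms in the interior. Parametrise the curve $F^-(\alpha^-)=F^+(\alpha^+)$ by $(\alpha^--\min I^-)+(\alpha^+-\min I^+)\in[0,p]$. Differentiation gives (\ref{balance}) on $(0,p)$. The ratio
$$
\frac{w^+}{w^-}=\frac{m-\varphi\circ\alpha^-}{\varphi\circ\alpha^+-m}
$$
is decreasing. So $w^\pm$ are monotone, and extend continuously to $[0,p]$.
\end{proof}

We write $\var$ for total variation and $\osc$ for oscillation. For a cell $A_a$ we add the index $a$ to the notation above.

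\begin{lemma}\label{round}
There are $\delta>0$ and a locally finite partition of $(0,1)$, up to endpoints, into cells $A_a$, $a\in\mathcal A$. They depend only on $\mu$ and $r$, and $\mathcal A$ is finite if $\varphi$ is bounded. There is also a stationary $\mathcal A$-valued process $\omega$, and the following hold.
\begin{enumerate}
\item $\Prob(\omega_0=a)=p_a$ and $\E\,m_{\omega_0}m_{\omega_n}=c_n$ for $n\ge1$.
\item Given all the other coordinates, $\omega_n=a$ has probability at least $\delta p_a$.
\item $\omega$ is a factor of the product of $X$ with an i.i.d. process.
\item For one symbol $*$ we have $\gamma:=\max_\pm\sup w_*^\pm+\var w_*^+<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\delta$ so that $r'=r/(1-\delta)<1$. The function $\Phi(x)=\int_0^x\varphi$ is negative on $(0,1)$. So there is a locally finite partition into intervals for which the piecewise linear interpolant $\widetilde\Phi$ of $\Phi$ satisfies $\widetilde\Phi\le r'\Phi$. If $\varphi$ is bounded we may use a first interval $[0,x_1]$ with $\varphi(x_1)\le r'\varphi(0^+)$, since there $\widetilde\Phi(x)\le x\varphi(x_1)\le r'\Phi(x)$. The same applies at $1$, so in this case the partition can be taken finite.

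Take one interval $[x',x'']$ of the partition, with mean $m$. Remove two short intervals at its ends, chosen so that their union $A_*$ also has mean $m$. Both $A_*$ and the remaining interval are cells. As $A_*$ shrinks, the monotone function $w_*^+$ tends uniformly to $(m-\varphi(x'))/(\varphi(x'')-\varphi(x'))\in(0,1)$. This gives (4).

The quantile function of the law giving mass $p_a$ to $m_a$ is $\widetilde\Phi'$. Theorem \ref{strassen} therefore provides probabilities $q_0(a\mid x)$ with
$$
\E\,q_0(a\mid X_0)=p_a,\qquad\sum_am_a\,q_0(a\mid X_0)=r'X_0 .
$$
(The two cells with the same mean share its probability in proportion to their measures.) Given $X$, draw the $\omega_n$ independently, with laws $(1-\delta)q_0(a\mid X_n)+\delta p_a$. Then (2) and (3) hold. Since $\E[m_{\omega_n}\mid X]=rX_n$, so does (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}: existence]
We construct a measure on a shift space and then pass to the interval by its distribution function, as Quas did for $g$-measures \cite{Q}.

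Let $\nu$ be the law of $(\omega_n)_{n\ge0}$, let $\sigma$ denote the shift, and let $g_a(\omega)$ be the conditional probability that the symbol preceding the sequence $\omega$ is $a$. We choose Borel versions such that everywhere
$$
\sum_ag_a=1,\qquad\delta p_a\le g_a\le\theta:=1-\delta(1-\max_{a'}p_{a'})<1 .
$$
Order the letters $(a,\pm)$ as the intervals $I_a^\pm$ are ordered in $[0,1]$, and give $\Sigma=(\mathcal A\times\{-,+\})^{\mathbb N}$ the lexicographic order. Let $\mathcal M$ be the set of probability measures on $\Sigma$ which project to $\nu$. It is convex, closed and tight, hence weakly compact. Every $\lambda\in\mathcal M$ gives mass at most $\theta^n$ to each cylinder of length $n$. Regarding $g_a$ as a function on $\Sigma$, put
$$
G_a^\lambda(s)=\int_{\{s'\le s\}}g_a\,d\lambda\in[0,p_a].
$$
Let $\Gamma\lambda$ be the law obtained by drawing $s$ from $\lambda$ and then prefixing the letter $(a,\pm)$ with probability $g_a(s)\,w_a^\pm(G_a^\lambda(s))$. Summing over the sign shows that $\Gamma\lambda\in\mathcal M$.

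We claim that $\Gamma$ is continuous. If $\lambda_j\to\lambda$ in $\mathcal M$, then $g_a\lambda_j\to g_a\lambda$ weakly, because $g_a$ can be approximated in $L^1(\nu)$ by bounded continuous functions. For every $n$, the set $\{s'\le s\}$ differs from a clopen set by part of one cylinder of length $n$. Hence $G_a^{\lambda_j}\to G_a^\lambda$ pointwise. These functions oscillate by at most $\theta^n$ on cylinders of length $n$, so the convergence is uniform on compact sets. By tightness, the restriction of $\Gamma\lambda_j$ to each cylinder $[(a,\pm)]$ converges to that of $\Gamma\lambda$. These restrictions have mass at most $p_a$, and the claim follows.

By the Schauder--Tychonoff theorem there is $\lambda=\Gamma\lambda$, and this measure is shift invariant. Put $\pi(s)=\lambda\{s'\le s\}$. The cylinders of length $n$ are sent by $\pi$ into nonoverlapping intervals whose lengths are their masses, so $\pi_*\lambda$ is Lebesgue measure. Let
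$$
M_a(y)=\int_{\{\pi\le y\}}g_a\,d\lambda,\qquad\psi_{a,\pm}=\alpha_a^\pm\circ M_a .
$$
Then $G_a^\lambda=M_a\circ\pi$, and $M_a$ is Lipschitz with $\delta p_a\le M_a'\le\theta$. Thus $\psi_{a,\pm}$ is a $\theta$-Lipschitz increasing homeomorphism onto $I_a^\pm$. For $b=(a,\pm)$ the fixed point equation gives
$$
\lambda\{bs':s'\le s\}=\int_0^{\pi(s)}w_a^\pm(M_a)\,dM_a=\psi_b(\pi(s))-\psi_b(0).
$$
In the same way $\lambda[b]=|I_a^\pm|$, so the letters preceding $b$ have total mass $\psi_b(0)$. Hence $\pi(bs)=\psi_b(\pi(s))$. If $T$ is the map with inverse branches $\psi_b$, then almost everywhere $T\circ\pi=\pi\circ\sigma$ and $s$ is the itinerary of $\pi(s)$. In particular $T\in\cE$.

Let $x_0$ be uniform, let $x_n=T^nx_0$, and now let $\omega_n$ be the cell containing $x_n$, so that $\omega=(\omega_n)_{n\geq0}$ has law $\nu$. Define
$$
R_af(y)=\sum_\pm w_a^\pm(M_ay)\,f(\alpha_a^\pm(M_ay)).
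$$
Given $x_n$, the probability of the first $n$ letters is a product of factors $g$ and factors $w$. The factors $g$ depend only on $\omega$, and the product of the factors $w$ sums to $1$ over the signs. This has two consequences. First,
\begin{equation}\label{cond1}
\E[f(x_0)\mid\omega_0,\dots,\omega_{n-1},x_n]=R_{\omega_{n-1}}\cdots R_{\omega_0}f(x_n).
\end{equation}
Secondly, $(\omega_0,\dots,\omega_{n-1})$ and $x_n$ are independent given $\sigma^n\omega$, so that
\begin{equation}\label{cond2}
\E[f(x_n)\mid\omega]=\bar f(\sigma^n\omega),\qquad\hbox{where }\bar f(\omega)=\E[f(x_0)\mid\omega].
\end{equation}
By (\ref{balance}) we have $R_a\varphi=m_a$, and hence $\bar\varphi(\omega)=m_{\omega_0}$. Using (\ref{cond1}) and then (\ref{cond2}), we conclude that for $n\ge1$
$$
c_n(T)=\E[m_{\omega_0}\varphi(x_n)]=\E[m_{\omega_0}m_{\omega_n}]=c_n .
$$
\end{proof}

\subsection{Ergodicity of the solution}

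\begin{proof}[Proof of Theorem \ref{general}: ergodicity and mixing]
Let $f$ be continuous and of bounded variation. Since $w_a^-+w_a^+=1$ and the intervals $I_a^\pm$ do not overlap,
$$
\var R_af\le\big(\max_\pm\sup w_a^\pm\big)\var f+\var w_a^+\cdot\osc f .
$$
Thus $\var R_af\le\var f+\osc f$ for every $a$, and $\var R_*f\le\gamma\var f$. Also $\osc R_af\le\osc f$.

Put $f_n=R_{\omega_{n-1}}\cdots R_{\omega_0}f$ and $\epsilon=\delta p_*$. By Lemma \ref{round}(2),
$$
\E\var f_{n+1}\le(1-\epsilon(1-\gamma))\,\E\var f_n+\osc f .
$$
These expectations are therefore bounded, and $\liminf\var f_n<\infty$ almost surely. Let $O$ be the limit of the decreasing sequence $\osc f_n$. Given $B,\eta>0$, choose $N$ with $\gamma^NB<\eta$. Whenever $\var f_n\le B$, a run of $N$ symbols $*$ forces $O<\eta$, so that $\Prob(O<\eta\mid\omega_0,\dots,\omega_{n-1})\ge\epsilon^N$. By L\'evy's zero--one law, $O<\eta$ almost surely on the event that $\var f_n\le B$ infinitely often. Hence $O=0$ almost surely.

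By (\ref{cond1}) we have $\bar f(\omega)=\E[f_n(x_n)\mid\omega]$, so $|f_n(x_n)-\bar f(\omega)|\le\osc f_n$. For bounded $h$, equations (\ref{cond1}) and (\ref{cond2}) now give
$$
\langle f,U^nh\rangle=\E[f_n(x_n)h(x_n)]=\int\bar f\cdot\bar h\circ\sigma^n\,d\nu+o(1).
$$
So $T$ inherits ergodicity and mixing from $\nu$, which inherits them from $X$ by Lemma \ref{round}(3).
\end{proof}

\section{Prescribing the transfer operator}

The derivative of the map just constructed is in general only measurable. For smooth solutions we need a different tool: a map with many branches can reproduce a positive Markov kernel exactly on finitely many functions. The first order problem of prescribing the change in $\cL$ on a single function, the invariant density, was solved by Galatolo and Pollicott \cite{GP}. As in their solution, composition with the map will serve as a right inverse of $\cL$ when we apply the result.

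\begin{proposition}\label{prescribe}
Let $\mathcal F\subset C^\infty[0,1]$ be a finite dimensional space of functions of mean zero. Let $g:[0,1]\to\R^\ell$ be bounded and measurable with mean zero, and let $Z\subset\R^\ell$ be a compact set such that
$$
1+g(x)\cdot z\ge\delta>0\qquad\hbox{for all }x\in[0,1],\ z\in Z.
$$
Then there are $d\ge2$ and $C^\infty$ functions $\Psi_0,\dots,\Psi_{d-1}$ with the following property. For every measurable $H:[0,1]\to Z$ of mean zero, the functions
$$
\psi_i(y)=\Psi_i\Big(y,\int_0^yH\Big)
$$
are the inverse branches of a map $T\in\cE$, they satisfy $\psi_i'\ge\delta/(4d)$, and
\begin{equation}\label{kernel}
\cL f(y)=\int_0^1f(x)\big(1+g(x)\cdot H(y)\big)\,dx\qquad\hbox{for all }f\in\mathcal F.
\end{equation}
If the functions in $\mathcal F$ are analytic, so are the $\Psi_i$. If $H$ and the functions in $\mathcal F$ are $C^\infty$ (analytic) on $\R/\mathbb Z$, then $T$ is a $C^\infty$ (analytic) map of the circle.
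\end{proposition}

\begin{proof}
Let $f=(f_1,\dots,f_m)$ be a basis of $\mathcal F$, written as a column. Extend it to a neighbourhood of $[0,1]$, periodically or analytically when this is possible. Put $F(x)=\int_0^xf$ and $M=\int_0^1fg^{\mathsf T}$. Choose trigonometric polynomials $e=(e_1,\dots,e_m)$ of mean zero with $\int_0^1fe^{\mathsf T}=I$.

The Fej\'er means $g_N$ of $g$ satisfy the same inequality as $g$ and converge to it in $L^2$. Replacing $g$ by $g_N+\sum_je_j\int f_j(g-g_N)$ does not change $M$. So we may assume that $g$ is a trigonometric polynomial, at the cost of replacing the lower bound $\delta$ by $\delta/2$.

Let $d$ exceed the degrees of $g$ and $e$. Let $v$ range over a ball centred at $0$ whose interior contains $Z$, and let $\xi$ range over the closed unit ball of $\R^m$. For $y\in[0,1]$ put $x_i=(i+y)/d$ and
$$
\tilde x_i=x_i+\frac{g(x_i)\cdot v+e(x_i)\cdot\xi}{d},\qquad
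G_d(y,v,\xi)=\sum_{i=0}^{d-1}\big(F(\tilde x_i)-F(i/d)\big)-Mv .
$$
The derivatives of $G_d$ are given by Riemann sums. As $d\to\infty$ we have, uniformly,
$$
\partial_yG_d\to\int f=0,\qquad\partial_vG_d\to\int fg^{\mathsf T}-M=0,\qquad\partial_\xi G_d\to\int fe^{\mathsf T}=I .
$$
Moreover $G_d(0,0,0)=0$, so $G_d-\xi\to0$ in $C^1$. For large $d$ the map $\xi\mapsto\xi-G_d$ is a contraction of the unit ball into its interior, and $G_d=0$ has a unique solution $\xi(y,v)$. By the implicit function theorem this solution is as regular as $f$, and it tends to $0$ in $C^1$ as $d\to\infty$. Since also $G_d(1,0,0)=F(1)-F(0)=0$, we have $\xi(0,0)=\xi(1,0)=0$.

Let $\Psi_i(y,v)$ be $\tilde x_i$ evaluated at $\xi(y,v)$. As $H$ has mean zero, $\psi_i(0)=i/d$ and $\psi_i(1)=(i+1)/d$. Uniformly in $H$ we have, almost everywhere,
$$
d\cdot\psi_i'(y)=1+g(x_i)\cdot H(y)+o(1)\ge\delta/4
$$
for large $d$. The sums $\sum_ig(x_i)$ and $\sum_ie(x_i)$ vanish, so $\sum_i\psi_i'=1$. In particular $\psi_i'\le1-\delta/(4d)$, and $T\in\cE$. Differentiating $G_d=0$ along $v=\int_0^yH$ gives $\sum_if(\psi_i)\psi_i'=MH$, which is (\ref{kernel}).

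Finally, if $f$ is periodic then so is $F$. Then $G_d$ is $1$-periodic in $y$, and so is $\xi$ by uniqueness. If $H$ is periodic too, the formula for $\psi_0$ makes sense on $\R$, with $\psi_0(y+i)=\psi_i(y)$ and $\psi_0(y+d)=\psi_0(y)+1$. Its inverse is a lift of $T$, which gives the last statement.
\end{proof}

\section{Smooth solutions}

We can now give the complete answer for smooth maps. We write $C(z)=\sum_{n\ge1}c_nz^n$, so that the power spectrum is $c_0+C(z)+C(1/z)$ on $|z|=1$.

\begin{thm}\label{smooth}
Suppose that the density of $\mu$ is $C^\infty$ and strictly positive on its support, a compact interval. Let $c$ be a real sequence.
\begin{enumerate}
\item[(a)] $c$ is realised by a map in $\cE$ which is $C^{1+\alpha}$ for some $\alpha>0$ if and only if it is strictly admissible and decays exponentially.
\item[(b)] $c$ is realised by a $C^\infty$ map in $\cE$ if and only if it satisfies the conditions in {\rm(a)} and $C$ extends meromorphically to $\mathbb C$.
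\item[(c)] If the density is analytic, $c$ satisfies the conditions in {\rm(a)} and $C$ is rational, then $c$ is realised by an analytic map in $\cE$.
\end{enumerate}
\end{thm}

All these maps are mixing, by the spectral gap recalled in Section \ref{necessity}. The existence proof does not use the monotonicity of $\varphi$, and it also gives the following.

\begin{thm}\label{circle}
Let $\varphi$ be a nonconstant $C^\infty$ function on $\R/\mathbb Z$ of mean zero, and let $\mu$ be its law. Suppose that $c$ is strictly admissible and decays exponentially, and that $C$ extends meromorphically to $\mathbb C$. Then there is a $C^\infty$ expanding map $T$ of the circle, preserving Lebesgue measure, with $\int\varphi\cdot\varphi\circ T^n=c_n$ for all $n\ge1$. If $\varphi$ is analytic and $C$ is rational, then $T$ can be taken analytic.
\end{thm}

\subsection{Existence of a smooth solution}\label{existence}

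Here $\varphi$ is any nonconstant function in $C^\infty[0,1]$ of mean zero, scaled so that $|\varphi|\le1$, and $\mu$ is its law. The sequence $c$ is strictly admissible and decays exponentially.

We first approximate $c$ by a Markov chain. We then remove the error by adding an autoregressive moving average term of infinite order. Writing the meromorphic error as a quotient of entire functions makes the coefficients of this term decay faster than any exponential, and this is what makes the map smooth. There is one lemma for each step. In the first it is important that $\delta$ and $\beta$ do not depend on $\eta$.

\begin{lemma}\label{markov}
There are $\delta,\beta\in(0,1)$ such that for every $\eta>0$ we can find vector valued functions $g,v$ of mean zero, smooth on the circle, and functions $u,\zeta\in C_c^\infty(0,1)$, with the following properties.
\begin{enumerate}
\item $p(x,y):=1+g(x)\cdot v(y)\ge\delta$.
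\item If $Pf(y)=\int f(x)p(x,y)\,dx$ and $c_n^0=\langle P^n\varphi,\varphi\rangle$, then $|c_n^0|\le(1-\delta)^n$ and $\|c-c^0\|_1<\eta$.
\item $u$ and $\zeta$ are orthogonal to each other, to the constants, and to the components of $g$ and $v$.
\item $|u|,|\zeta|\le1$ and $\langle u,\varphi\rangle,\langle\zeta,\varphi\rangle\ge\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{K}(4), the sequence $(1-\delta)^{-n}c_n$ is strictly admissible for small $\delta$. A stationary process $X$ with marginal $\mu$ can be written as $\varphi(Y_n)$, with $Y$ stationary and uniformly distributed, by drawing the $Y_n$ independently given $X$. So for some $0<r<1$,
$$
c_n=(1-\delta)^nr^2\,\E\,\varphi(Y_0)\varphi(Y_n).
$$
Let $N$ be large, let $\Delta_i=[i/N,(i+1)/N)$, and let $\varphi_i$ be the mean of $\varphi$ on $\Delta_i$. Put $\iota_n=\lfloor NY_n\rfloor$. Our states are the words $s=(s_0,\dots,s_N)$ for which $\pi_s=\Prob((\iota_0,\dots,\iota_N)=s)$ is positive. Let $\pi_{st}$ be the joint law of $(\iota_0,\dots,\iota_N)$ and $(\iota_1,\dots,\iota_{N+1})$.

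Cut $\Delta_i$ into labelled intervals: one of length $r\pi_s$ for each state with $s_0=i$, and one, called $W_{i,s}$, of length $(1-r)\pi_s/N$ for every state $s$. The union $S_s$ of the intervals labelled $s$ has measure $\pi_s$. Since $\sum_i\varphi_i=0$, the mean of $\varphi$ on $S_s$ is $m(s)=r\varphi_{s_0}+O(1/N)$.

Let $\chi_s$ be the convolution, on the circle, of $1_{S_s}$ with a narrow smooth probability density. The kernel
$$
p_1(x,y)=\sum_{s,t}\frac{\pi_{st}}{\pi_s\pi_t}\chi_s(x)\chi_t(y)
=1+\sum_{s,t}\frac{\pi_{st}}{\pi_s\pi_t}(\chi_s(x)-\pi_s)(\chi_t(y)-\pi_t)
$$
is nonnegative and doubly stochastic. Then $p=\delta+(1-\delta)p_1$ has the form in (1), with $v_t=\chi_t-\pi_t$. If $P_1$ is the operator with kernel $p_1$, then $c_n^0=(1-\delta)^n\langle P_1^n\varphi,\varphi\rangle$ and $|\langle P_1^n\varphi,\varphi\rangle|\le1$.

As the convolution narrows, $\langle P_1^n\varphi,\varphi\rangle$ tends to $\E\,m(s^{(0)})m(s^{(n)})$, where $s^{(n)}$ is the stationary Markov chain whose consecutive states have law $\pi_{st}$. For $n\le N$ the first letter of $s^{(n)}$ is $s^{(0)}_n$, so this limit is $r^2\E\,\varphi(Y_0)\varphi(Y_n)+O(1/N)$. Because of the factor $(1-\delta)^n$, we obtain (2) by taking $N$ large and then the convolution narrow.

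Fix $b\in C_c^\infty(0,\frac12)$ with $0\le b\le1$ and $\int b>0$. In the affine coordinate $\tau\in[0,1]$ on $W_{i,s}$, put $u=\varphi_ib(\tau)$ and $\zeta=\varphi_ib(\tau-\frac12)$, and let both vanish elsewhere. They have disjoint supports, and integral zero over each $S_s$. For a narrow convolution, $\chi_s=1_{S_s}$ on these supports, which gives (3). As $N\to\infty$, both $\langle u,\varphi\rangle$ and $\langle\zeta,\varphi\rangle$ tend to $(1-r)\|\varphi\|^2\int b$. We take $\beta$ to be half of this number.
\end{proof}

Let $V$ be the span of the components of $v$. The operator $P$ maps every function of mean zero into $V$, so $\sum c_n^0z^n$ is rational. Note also that $\beta\le\|u\|\le1$. Put $\eta_0=\delta\beta^3/8$.

\begin{lemma}\label{feedback}
Let $\Theta_1,\Theta_2$ be real power series with radius of convergence greater than $1$ and $\|\Theta_j\|_1\le\eta_0$. Then there is $T\in\cE$, of class $C^{1+\alpha}$ for some $\alpha>0$, such that
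\begin{equation}\label{arma}
\cL=P\ \hbox{ on }V,\qquad\cL u=\Theta_1(U)u,\qquad\cL\varphi=P\varphi+\Theta_2(U)u .
\end{equation}
If $\Theta_1$ and $\Theta_2$ are entire, then $T$ is $C^\infty$. If moreover $\varphi$ is smooth on the circle, so is $T$.
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the set of pairs $(h_1,h_2)$ of measurable functions of mean zero which are bounded by $\eta_0$. It is convex, and it is compact and metrisable in the weak$^*$ topology. For such a pair put
$$
H_1=\frac{h_1}{\|u\|^2},\qquad H_2=\frac{h_2-\langle u,\varphi\rangle H_1}{\langle\zeta,\varphi\rangle}.
$$
Both are bounded by $\delta/4$, so
$$
p(x,y)+u(x)H_1(y)+\zeta(x)H_2(y)\ge\delta/2 .
$$
Apply Proposition \ref{prescribe} to the space spanned by $V$, $u$ and $\varphi$, with the function $(g,u,\zeta)$, the set $Z=v([0,1])\times[-\delta/4,\delta/4]^2$, and $H=(v,H_1,H_2)$. By Lemma \ref{markov}(3), the resulting map satisfies
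$$
\cL=P\ \hbox{ on }V,\qquad\cL u=h_1,\qquad\cL\varphi=P\varphi+h_2 .
$$
Since $T$ preserves Lebesgue measure, $(\Theta_1(U)u,\Theta_2(U)u)$ again lies in $\mathcal H$. This defines a map of $\mathcal H$ to itself.

Viewed as maps of the circle, all the maps $T$ have a common Lipschitz constant $\Lambda$. Weak$^*$ convergence of $(h_1,h_2)$ implies uniform convergence of $\int_0^yH$, hence of the $\psi_i$, of $T$, and of each $u\circ T^n$. So our map of $\mathcal H$ is continuous. By the Schauder--Tychonoff theorem it has a fixed point, and there (\ref{arma}) holds.

It remains to check regularity. We have $\|U^nu\|_{C^\alpha}=O(\Lambda^{\alpha n})$. So for small $\alpha$ the functions $h_j=\Theta_j(U)u$ are $C^\alpha$, and $T$ is $C^{1+\alpha}$. Now suppose that the $\Theta_j$ are entire and that $T$ is $C^l$ for some integer $l\ge1$. If $f\in C^l$ vanishes near $0$ and $1$, then $f\circ T$ vanishes near the endpoints of every branch. Thus $U$ maps the space of such functions to itself, and is bounded for the $C^l$ norm. Hence $\|U^nu\|_{C^l}$ grows at most exponentially, and $h_1,h_2$ are $C^l$ on the circle. The $\psi_i$ depend on $H$ only through its primitive, so $T$ is $C^{l+1}$. By induction $T$ is $C^\infty$, and the last statement follows from Proposition \ref{prescribe}.
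\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{smooth}(a),(b) and in the $C^\infty$ part of Theorem \ref{circle}]
Apply Lemma \ref{markov} with $\eta$ small in terms of $\delta$ and $\beta$ only. The function
$$
R(z)=\sum_{n\ge1}(c_n-c_n^0)z^n
$$
is holomorphic in a disc of radius greater than $1$, and $\|R\|_1<\eta$. In the $C^\infty$ case it is meromorphic in $\mathbb C$.

{\em Step 1: the poles.} In case (a), put $D=1$. In the $C^\infty$ case, list the poles $z_j$ of $R$ with multiplicity and put
$$
D(z)=\prod_j\big(1-(z/z_j)^{N_j}\big).
$$
We take the integers $N_j\ge j$ equal for conjugate poles, and so large that $\|D-1\|_1<\eta$. This is possible because $|z_j|>1$. Then $D$ is entire with real coefficients, $D(0)=1$, and $DR$ is entire.

Write $1/D=\sum_{n\ge0}q_nz^n$. Then $q_0=1$ and $\sum_{n\ge1}|q_n|\le2\eta$. Put $\sigma^2=\|u\|^2/\sum q_n^2$, so that $\beta^2/2\le\sigma^2\le1$.

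{\em Step 2: a spectral factor.} We look for a real series $A(z)=\sum_{n\ge0}a_nz^n$ with
\begin{equation}\label{factor}
\sigma^2\sum_{j\ge0}q_ja_j=\langle u,\varphi\rangle,\qquad
\sigma^2\sum_{j\ge0}a_ja_{j+n}=c_n-c_n^0\quad(n\ge1).
\end{equation}
Consider the ball $\sum_{n\ge1}|a_n|\le8\eta/\beta^3$ in $\ell^1$. The first equation defines $a_0$ as a $2\eta$-Lipschitz function on this ball, with $a_0\ge\beta/2$ for small $\eta$. The other equations read
$$
a_n=\frac1{a_0}\Big(\frac{c_n-c_n^0}{\sigma^2}-\sum_{j\ge1}a_ja_{j+n}\Big).
$$
The right hand side has norm at most $4\eta/\beta^3+O(\eta^2)$ and Lipschitz constant $O(\eta)$, with implied constants depending only on $\beta$. So for small $\eta$ there is a solution in the ball. It satisfies $\sum_{n\ge1}|a_n|<a_0$, so $A$ has no zero in the closed unit disc.

On the unit circle, (\ref{factor}) gives
\begin{equation}\label{continue}
A(z)=\frac{\sigma^2\sum_ja_j^2+R(z)+R(1/z)}{\sigma^2A(1/z)} .
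\end{equation}
The functions $R(1/z)$ and $1/A(1/z)$ are holomorphic in $|z|>1$ and continuous up to the circle. By Morera's theorem, (\ref{continue}) continues $A$ across the circle. Thus $A$ has radius of convergence greater than $1$, and in the $C^\infty$ case $DA$ is entire.

{\em Step 3: the map.} Define $\Theta_1$ and $\Theta_2$ by
$$
D=1-z\Theta_1,\qquad D\cdot(A-a_0)=z\Theta_2 .
$$
Their norms are at most $16\eta/\beta^3\le\eta_0$, and they are entire in the $C^\infty$ case. Lemma \ref{feedback} gives a map $T$ of the required regularity, and we compute its correlations.

As in the Wold decomposition, put $k=D(U)u=u-U\cL u$. Then $\cL k=0$, so the $U^jk$ are orthogonal. Since $u=\sum q_jU^jk$, we have $\|k\|^2=\sigma^2$. By (\ref{arma}), $\cL\varphi=P\varphi+\sum_{j\ge0}a_{j+1}U^jk$. As $P\varphi\in V$, induction gives
\begin{equation}\label{iterate}
\cL^n\varphi=P^n\varphi+\sum_{j\ge0}a_{j+n}U^jk\qquad(n\ge1).
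\end{equation}
For $f\in V$ we have $\langle f,U^ju\rangle=\langle P^jf,u\rangle=0$, and hence $\langle f,k\rangle=0$. So (\ref{iterate}) yields
$$
\langle\varphi,U^nk\rangle=\langle\cL^n\varphi,k\rangle=\sigma^2a_n\qquad(n\ge1).
$$
Comparing $\langle u,\varphi\rangle=\sum_jq_j\langle\varphi,U^jk\rangle$ with the first equation in (\ref{factor}) shows that this holds for $n=0$ too. Pairing (\ref{iterate}) with $\varphi$, we obtain
$$
c_n(T)=c_n^0+\sigma^2\sum_{j\ge0}a_{j+n}a_j=c_n .
$$
\end{proof}

\subsection{Analytic solutions}

\begin{proof}[Proof of Theorem \ref{smooth}(c) and of the analytic part of Theorem \ref{circle}]
Choose $\epsilon>0$ so that $\tilde c_n=(1-\epsilon)^{-n}c_n$ is still strictly admissible and exponentially decaying. Let $T_0$ be the map constructed for $\tilde c$ in Section \ref{existence}, with transfer operator $\cL_0$. Now $R$ is rational, so (\ref{continue}) shows that $A$ is meromorphic on the Riemann sphere, hence rational. The shifts of the sequence $(a_j)$ therefore span a finite dimensional space. By (\ref{iterate}), so do the continuous functions $\cL_0^n\varphi$, $n\ge0$.

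Choose a basis $f=(f_1,\dots,f_m)$ of their span with $f_1=\varphi$ and $f_j\perp\varphi$ for $j\ge2$. Then $\cL_0f=Qf$ for a matrix $Q$, and $\tilde c_n=(Q^n)_{11}\|\varphi\|^2$. Let $\tilde f$ be an analytic uniform approximation of $f$, of mean zero, again with $\tilde f_1=\varphi$ and $\tilde f_j\perp\varphi$ for $j\ge2$.

Let $K_N(x,y)=(N+1)\sum_{i=0}^Nb_i(x)b_i(y)$, where $b_i(x)=\binom Nix^i(1-x)^{N-i}$. This is the Bernstein--Durrmeyer kernel. It is nonnegative and doubly stochastic, and $\int h(x)K_N(x,\cdot)\,dx\to h$ uniformly for every continuous $h$ \cite{De}. On the circle we use the Fej\'er kernel instead, and take $\tilde f$ periodic. Put
$$
p_*(x,y)=\epsilon+(1-\epsilon)K_N(T_0x,y),\qquad
\Delta(y)=(1-\epsilon)Q\tilde f(y)-\int\tilde f(x)p_*(x,y)\,dx .
$$
The function $\Delta$ is analytic and has mean zero. It tends uniformly to $0$ as $N\to\infty$ and $\tilde f\to f$, because
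$$
\int f(x)K_N(T_0x,y)\,dx=\int Qf(x)K_N(x,y)\,dx .
$$
Let $e$ be the basis dual to $\tilde f$ in its span, which stays bounded as $\tilde f\to f$. Then we can arrange that $p_*(x,y)+e(x)\cdot\Delta(y)\ge\epsilon/2$.

This kernel is doubly stochastic and of finite rank. Subtracting the means of the factors, we can write it as $1+g(x)\cdot H(y)$, with $g$ bounded, $H$ analytic, and both of mean zero. Proposition \ref{prescribe}, with $Z=H([0,1])$, gives an analytic map with $\cL\tilde f=(1-\epsilon)Q\tilde f$. Its correlations are $(1-\epsilon)^n(Q^n)_{11}\|\varphi\|^2=c_n$.
\end{proof}

\subsection{Necessity of the conditions}\label{necessity}

We return to the setting of Theorem \ref{smooth}, where $\varphi$ is increasing. We use two classical facts \cite{Ru,Ba}. If $T\in\cE$ is $C^{1+\alpha}$, then $\|\cL^nf\|_{C^\alpha}$ decays exponentially for every $f\in C^\alpha[0,1]$ of mean zero. If $T$ is $C^\infty$, then the essential spectral radius of $\cL$ on $C^l[0,1]$ is at most $(\max_b\sup\psi_b')^l$.

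The first fact shows that $c_n(T)$ decays exponentially. The second shows that $C(z)=\langle(I-z\cL)^{-1}z\cL\varphi,\varphi\rangle$ is meromorphic in $\mathbb C$. So the next result completes the proof of Theorem \ref{smooth}.

\begin{proposition}\label{strict}
If $T\in\cE$ is $C^{1+\alpha}$, then $c=(c_n(T))_{n\geq1}$ is strictly admissible.
\end{proposition}

We first prove a lemma. For a bounded real function $k$ with $\cL k=0$, put $\Gamma_k(z)=\sum_{j\ge0}\langle k,\cL^j\varphi\rangle z^j$.

\begin{lemma}\label{nozero}
The functions $\Gamma_k$ have no common zero in the closed unit disc.
\end{lemma}

\begin{proof}
Suppose that $z$ is a common zero. The functions $f=\sum_jz^j\cL^j\varphi$ and $G=\cL f$ are continuous on $[0,1]$, and $\varphi=f-zG$. The function $f-UG$ is bounded, and is the orthogonal projection of $f$ onto $\ker\cL$. Taking for $k$ its real and imaginary parts shows that it vanishes. Thus $f\circ\psi_b=G$ for every branch. Two adjacent branches give $G(1)=G(0)$, and the first and last branches give $f(0)=G(0)$ and $f(1)=G(1)$. Hence $\varphi(0)=\varphi(1)$, which is false.
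\end{proof}

\begin{proof}[Proof of Proposition \ref{strict}]
We perturb the process $\varphi(x_n)$ so that its correlations grow to first order, while its marginal spreads only to second order.

The maximal ideals of the algebra of absolutely convergent power series correspond to the points of the closed unit disc. So by Lemma \ref{nozero} the $\Gamma_k$ generate the unit ideal. Taking real parts of coefficients and truncating, we find finitely many functions $k_i$ and real polynomials $B_i(z)=\sum_jb_{ij}z^j$ with
$$
\Big\|z\sum_iB_i\Gamma_{k_i}-C\Big\|_1<\kappa/2 .
$$
Let $(x_n)_{n\in\mathbb Z}$ be the stationary process with uniform marginal and $x_{n+1}=Tx_n$. Put $W=\sum_{i,j}b_{ij}k_i(x_{-1-j})$. This is a bounded function of $x_{-N}$ for some $N$. Since $\cL k_i=0$,
$$
\E[W\mid x_0]=0,\qquad\sum_{n\ge1}\E[W\varphi(x_{-n})]z^n=z\sum_iB_i\Gamma_{k_i}.
$$
Every bounded function $W'$ of $x_{-N}$ satisfies
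$$
\sum_{n\ge1}\big|\E[W'\varphi(x_{-n})]\big|\le\E|W'|\Big(N\|\varphi\|_\infty+\sum_{j\ge1}\|\cL^j\varphi\|_\infty\Big).
$$
So for small $\tau>0$ the variable $Z_0=W\,1_{[\tau,1-\tau]}(x_0)$ satisfies $\E[Z_0\mid x_0]=0$ and
$$
\sum_{n\ge1}\big|\E[Z_0\varphi(x_{-n})]-c_n\big|<\kappa/2 .
$$
Let $Z_n$ be the shifts of $Z_0$, and put $Y_n=\varphi(x_n)+\epsilon Z_n$. We have $\E[Z_0\varphi(x_n)]=0$ for $n\ge0$, and $\E Z_0Z_n=0$ for $n\ge N$. Hence for small $\epsilon>0$,
\begin{equation}\label{boost}
\E Y_0Y_n=(1+\epsilon)c_n+\epsilon\varrho_n\quad(n\ge1),\qquad\|\varrho\|_1<\kappa/2 .
\end{equation}

Next we compare the marginals. Let $X=\varphi(x_0)$ and $B=\|Z_0\|_\infty$. Since $\E[Z_0\mid X]=0$,
$$
\E(Y_0-s)_+-\E(X-s)_+\le\epsilon B\,\Prob\big(|X-s|\le\epsilon B,\ \tau\le x_0\le1-\tau\big).
$$
The right hand side is $O(\epsilon^2)$ uniformly in $s$. For small $\epsilon$ it vanishes outside $J=[\varphi(\tau/2),\varphi(1-\tau/2)]$. On the other hand, by convexity,
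$$
\E\big((1+\tfrac\epsilon8)X-s\big)_+-\E(X-s)_+\ge\tfrac\epsilon8\,\E[X1_{X>s}].
$$
The last expectation is nonnegative for all $s$, and bounded away from $0$ on $J$. Thus for small $\epsilon$ the law of $Y_0/(1+\epsilon/8)$ is $\preceq\mu$.

Put $t_0=(1+\epsilon/8)^{-2}$. By Lemma \ref{K} and (\ref{boost}), both $t_0((1+\epsilon)c+\epsilon\varrho)$ and $-2t_0\varrho$ lie in $\cK$. Their convex combination with weights proportional to $1$ and $\epsilon/2$ is $tc$, where
$$
t=\frac{1+\epsilon}{(1+\epsilon/2)(1+\epsilon/8)^2}=1+\frac\epsilon4+O(\epsilon^2)>1 .
$$
\end{proof}

\section{Examples: uniform and Gaussian densities}

We finish with cases where admissibility can be read off directly. Lemma \ref{K}(3) and Theorem \ref{general} give the following.

\begin{cor}
If $\mu$ is symmetric and $\sum_{n\ge1}|c_n|<c_0/2$, then $c$ is strictly admissible and is realised by a mixing map in $\cE$.
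\end{cor}

The constant $1/2$ is optimal, since $(c_0,c_1,0,0,\dots)$ is not positive definite when $|c_1|>c_0/2$.

\begin{example}
Let $\mu$ be uniform on $[-\frac12,\frac12]$, so that $c_0/2=1/24$. The corollary applies to each of the following sequences, and Theorem \ref{smooth} gives the statements on regularity.
\begin{enumerate}
\item $c_n=n^{-5/2}/50$ is realised by a mixing map with finitely many branches, but by no $C^{1+\alpha}$ map in $\cE$. Five terms of such a power law were fitted numerically in \cite{DPS}.
\item $c_n=2^{-n}/(50n)$ is realised by a $C^{1+\alpha}$ map, but by no $C^\infty$ map in $\cE$, since $C$ has a logarithmic singularity.
\item $c_n=1/(50\,n!)$ is realised by a $C^\infty$ map.
\item $c_n=n2^{-n}\cos(n)/50$ is realised by an analytic map.
\end{enumerate}
\end{example}

\begin{example}
Let $\mu$ be the standard Gaussian law. Let $\lambda$ be a symmetric probability measure on the circle, without atoms, such that $\lambda\ge\epsilon\,\mathrm{Leb}$ for some $\epsilon\in(0,1)$. The Gaussian process with spectral measure $(\lambda-\epsilon\,\mathrm{Leb})/(1-\epsilon)$ is ergodic, and it is mixing if $\hat\lambda(n)\to0$ \cite[Chapter 14]{CFS}. So there is an ergodic map of the line, with countably many increasing branches, which preserves $\mu$ and has power spectrum exactly $\lambda$. In particular, the correlations of fractional Gaussian noise with Hurst index in $(\frac12,1)$ are those of a mixing map.
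\end{example}

\begin{remark}
The condition $r<1$ in Theorem \ref{general} cannot be dropped. Let $X_n=\cos2\pi(\xi+n\vartheta)$, with $\xi$ uniform and $\vartheta$ irrational. Any stationary process with the same variance and correlations satisfies $X_0=2\cos(2\pi\vartheta)X_1-X_2$ almost surely. For a map this would make $x_0$ a function of $Tx_0$, which is impossible in $\cE$. We have not determined which sequences that are admissible, but not strictly so, are realised by nonsmooth maps. In Theorem \ref{circle}, strict admissibility is not necessary: it forces the power spectrum to be positive, and this fails when $\varphi$ is a coboundary.
\end{remark}

\begin{remark}
The number of branches in our constructions depends on the data, and we do not treat the problem with this number fixed. We also leave open the exact description of the correlations of $C^r$ maps for a given finite $r$, and of analytic maps beyond the rational case.
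\end{remark}

\begin{thebibliography}{99}

\bibitem{Ba} V. Baladi, \emph{Positive Transfer Operators and Decay of Correlations}, World Scientific, 2000.

\bibitem{BD} A. Baranovsky and D. Daems, Design of one-dimensional chaotic maps with prescribed statistical properties, \emph{Internat. J. Bifur. Chaos} 5 (1995) 1585--1598.

\bibitem{BRZ} A. Brown, J. S. Rosenthal and Q. Zhou, Markov chain CLTs: resolving open problems, arXiv:2609.07819.

\bibitem{CFS} I. P. Cornfeld, S. V. Fomin and Ya. G. Sinai, \emph{Ergodic Theory}, Springer, 1982.

\bibitem{De} M.-M. Derriennic, Sur l'approximation de fonctions int\'egrables sur $[0,1]$ par des polyn\^omes de Bernstein modifi\'es, \emph{J. Approx. Theory} 31 (1981) 325--343.

\bibitem{DPS} F. K. Diakonos, D. Pingel and P. Schmelcher, A stochastic approach to the construction of one-dimensional chaotic maps with prescribed statistical properties, \emph{Phys. Lett. A} 264 (1999) 162--170.

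\bibitem{GP} S. Galatolo and M. Pollicott, Controlling the statistical properties of expanding maps, \emph{Nonlinearity} 30 (2017) 2737--2751.

\bibitem{GB} P. G\'ora and A. Boyarsky, A matrix solution to the inverse Perron--Frobenius problem, \emph{Proc. Amer. Math. Soc.} 118 (1993) 409--414.

\bibitem{GT} S. Grossmann and S. Thomae, Invariant distributions and stationary correlation functions of one-dimensional discrete processes, \emph{Z. Naturforsch.} 32a (1977) 1353--1363.

\bibitem{IW} S. H. Isabelle and G. W. Wornell, Statistical analysis and spectral estimation techniques for one-dimensional chaotic signals, \emph{IEEE Trans. Signal Process.} 45 (1997) 1495--1506.

\bibitem{JP} S. Jain and M. Phalempin, Annealed Ruelle--Pollicott resonances, arXiv:2608.05649.

\bibitem{KR} G. Keller and H. H. Rugh, Eigenfunctions for smooth expanding circle maps, \emph{Nonlinearity} 17 (2004) 1723--1730.

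\bibitem{MW} A. M. McDonald and M. A. van Wyk, A novel approach to solving the generalized inverse Frobenius--Perron problem, \emph{Proc. IEEE Int. Symp. Circuits and Systems}, 2020.

\bibitem{MWC} A. M. McDonald, M. A. van Wyk and G. Chen, The inverse Frobenius--Perron problem: a survey of solutions to the original problem formulation, \emph{AIMS Mathematics} 6 (2021), no. 10, doi:10.3934/math.2021650.

\bibitem{PSD} D. Pingel, P. Schmelcher and F. K. Diakonos, Theory and examples of the inverse Frobenius--Perron problem for complete chaotic maps, \emph{Chaos} 9 (1999) 357--366.

\bibitem{Q} A. N. Quas, Non-ergodicity for $C^1$ expanding maps and $g$-measures, \emph{Ergodic Theory Dynam. Systems} 16 (1996) 531--543.

\bibitem{RSHN} A. Rogers, R. Shorten, D. M. Heffernan and T. J. Naughton, Synthesis of piecewise-linear chaotic maps: invariant densities, autocorrelations and switching, \emph{Internat. J. Bifur. Chaos} 18 (2008) 2169--2189.

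\bibitem{Ru} D. Ruelle, The thermodynamic formalism for expanding maps, \emph{Comm. Math. Phys.} 125 (1989) 239--262.

\bibitem{SS} M. Shaked and J. G. Shanthikumar, \emph{Stochastic Orders}, Springer, 2007.

\bibitem{SBJ} J. Slipantschuk, O. F. Bandtlow and W. Just, Analytic expanding circle maps with explicit spectra, \emph{Nonlinearity} 26 (2013) 3231--3245.

\bibitem{St} V. Strassen, The existence of probability measures with given marginals, \emph{Ann. Math. Statist.} 36 (1965) 423--439.

\bibitem{TK} S. A. Talwalkar and S. M. Kay, Realization of correlated chaotic signals, \emph{Proc. IEEE ICASSP}, vol. 2, 1995.

\end{thebibliography}
\end{document}
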